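\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Pencils on elliptic covers via divided differences]{Pencils on covers of an elliptic curve\\ via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Knutsen and Lelli-Chiesa on pencils on a general primitive cover of an elliptic curve.
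\end{abstract}

\maketitle

\section{Introduction}

Linear series on a general cover of $\PP^1$ are by now well understood, cf.\ \cite{Pf,JR,La}. When the target is an elliptic curve, the case of pencils was settled by Knutsen and Lelli-Chiesa \cite{KL}. In this note we reduce the existence part of their theorem to the fact that an elliptic function without poles is constant, and we obtain the dimension statement from a power series expansion.

Let $E$ be a complex elliptic curve and let $g,k\geq 2$. We write $\cH=\cH^{\mathrm{prim}}_{g,k}(E)$ for the {\it Hurwitz scheme} of simply branched degree $k$ covers $\varphi:C\to E$, with $C$ smooth and connected of genus $g$, that are {\it primitive}, meaning that they factor through no unramified cover of $E$ of degree $>1$. The $2g-2$ branch points are local coordinates on $\cH$ by Riemann's existence theorem. Moreover, $\cH$ is irreducible \cite{GK,Buj}, so one may speak of its general point. A base point free $g^1_d$ on $C$ is a degree $d$ map $f:C\to\PP^1$ up to $\Aut\PP^1$, and it is {\it composed with $\varphi$} if $f$ factors through $\varphi$. The base point free pencils not composed with $\varphi$ form an open subset of $G^1_d(C)$, whose closure is denoted by $G^1_d(C)^{nc}$. As usual, $\rho(g,1,d)=2d-g-2$.

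\begin{thm}[{\cite[Thm.~1]{KL}}]\label{thm:main}
Let $g,k\geq 2$ and $d\geq 1$. For a general $[\varphi:C\to E]\in\cH^{\mathrm{prim}}_{g,k}(E)$ one has:
\begin{itemize}
\item[(i)] $G^1_d(C)^{nc}\neq\emptyset$ if and only if $\rho(g,1,d)\geq 0$ and, in case $k=2$, also $d\geq g-1$;
\item[(ii)] every irreducible component of $G^1_d(C)^{nc}$ has dimension $\rho(g,1,d)$.
\end{itemize}
\end{thm}

For $k=2$ the condition in \cite{KL} reads just $d\geq g-1$. This implies $\rho(g,1,d)\geq 0$ except when $(g,d)=(2,1)$ or $(3,2)$. These two pairs have to be excluded, since there $\rho(g,1,d)=-1$ and the locus is empty by (ii).

Part (ii) is due to Kemeny \cite[Cor.~5.3]{Ke}, and for pencils of degree $g-1$ on bielliptic curves we refer to \cite{Pa}. The proof of (i) in \cite{KL} takes place on $E\times\PP^1$. It relies on the theory of Severi varieties and stable maps for this surface, on a vanishing theorem on its blow-ups, and on two specializations, one of them to a curve with three components.

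None of these tools is needed below. We take a cyclic isogeny $\pi:F\to E$ of degree $k$ and a function $h$ on $F$ with polar divisor $A$ of degree $d$. Each pair of points $p,q$ identified by both $\pi$ and $h$ imposes a linear condition $v(p)=v(q)$ on the $2d$-dimensional space $H^0(\cO_F(2A))$. If $k\geq 3$, the second divided difference of a solution $v$ with respect to $h$ has no poles, and it follows that the solutions are spanned by $1,h,h^2$. One can therefore find $g-1$ independent conditions as soon as $g-1\leq 2d-3$, which is the inequality $\rho(g,1,d)\geq 0$. Gluing the corresponding pairs gives a nodal cover of $E$ of genus $g$, and $h$ deforms to all nearby covers. For $k=2$ the first divided difference gives the bound $g-1\leq d$ instead.

Several ideas are borrowed. The vanishing of $H^1(f^*\cT_{\PP^1})$ is also the goal of \cite[Prop.~8]{KL}, whose proof likewise involves choosing a subset of nodes by linear algebra; compare Sernesi's work on plane curves \cite{Se}. Elliptic curves mapping to $E\times\PP^1$ serve in \cite[Prop.~5]{KL} to show that Severi varieties are nonempty, and nodal covers of $E$ are used in \cite{Buj}. Our proof of (ii) is a version in coordinates of the argument of Arbarello and Cornalba \cite{AC} on which \cite{Ke} is based. The simplification consists in proving the vanishing directly on the curve $F$, by means of Lemma \ref{lemma:key}.

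\section{Proofs of the results}

Apart from basic curve theory and the properties of $\cH$ recalled above, we use two textbook facts.
\begin{itemize}
\item[(A)] For any smooth curve $C$ of genus $g$, every component of $G^1_d(C)$ has dimension at least $\rho(g,1,d)$ \cite[Ch.~IV, \S 3]{ACGH}.
\item[(B)] Let $\cC\to P$ be a family of stable curves over a polydisc, with central fiber $C_0$. A morphism $f_0:C_0\to\PP^1$ with $H^1(f_0^*\cT_{\PP^1})=0$ extends to a holomorphic map $\cC\to\PP^1$ after shrinking $P$.
\end{itemize}
Fact (B) expresses the smoothness of the relative $\Hom$ scheme at an unobstructed map \cite[I.2.17, II.1.7]{Ko}. It applies to analytic families of stable curves because these are locally pulled back from algebraic ones.

Fix an irreducible variety $S$ with an \'etale map $S\to\cH$ induced by a family of covers $\cC\to E\times S$. Let
\[ M\subset\Hom_S(\cC,\PP^1\times S) \]
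be the open subset, with its reduced structure, of pairs $(\varphi,f)$ such that $f$ has degree $d$ and does not factor through $\varphi$. The fiber of $M\to S$ over $\varphi:C\to E$ is an $\Aut\PP^1$-bundle over a dense open subset of $G^1_d(C)^{nc}$. We start by bounding the size of $M$.

\begin{prop}\label{prop:dim}
One has $\dim M\leq 2d+g-1$.
\end{prop}

\begin{proof}
We first observe that for $(\varphi,f)\in M$ the map $(\varphi,f):C\to E\times\PP^1$ is birational onto its image. Indeed, let $D$ be the normalization of the image. The cover $D\to E$ has degree $>1$, so it has a branch point by primitivity. The part of the ramification divisor of $\varphi$ lying over this point has degree at least $\deg(C\to D)$. Since $\varphi$ is simply branched, $\deg(C\to D)=1$.

Let $B$ be a small ball in the smooth locus of $M$, parametrizing maps $(\varphi_b,f_b):C_b\to E\times\PP^1$. Near each of the $2g-2$ ramification points there are coordinates $(u,b)$ on the total space and $z$ on $E$, and an affine coordinate on $\PP^1$, in which $\varphi_b$ and $f_b$ are given by
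\[ z=u^2+\lambda(b),\qquad f_b=\sum_{j\geq 0}c_j(b)u^j. \]
By birationality $f_b$ is not even in $u$, so there is a least odd $m$ with $c_m\not\equiv 0$. Fix $b\in B$ at which none of these $2g-2$ functions $c_m$ vanishes, and let $R$ be the ramification divisor of $\varphi_b$.

For $\xi\in T_bB$, differentiate $f$ along $\xi$ while keeping the point of $E$ fixed. The result is a section $\partial_\xi f$ of $f_b^*\cT_{\PP^1}$ over $C_b\setminus R$. Near a point of $R$ we have $\partial_\xi u=-\xi(\lambda)/(2u)$, whence
\[ \partial_\xi f=\sum_{j\geq 0}\xi(c_j)u^j-\frac{\xi(\lambda)}{2}\sum_{j\geq 1}jc_j(b)u^{j-2}. \]
This has at most a simple pole, so $\xi\mapsto\partial_\xi f$ is a linear map
\[ T_bB\longrightarrow H^0\big(C_b,f_b^*\cT_{\PP^1}(R)\big). \]
The line bundle on the right has degree $2d+2g-2$, so the target has dimension $2d+g-1$. It remains to see that the map is injective.

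Assume $\partial_\xi f=0$. The coefficient of $u^{m-2}$ in $\partial_\xi f$ is $-\frac m2c_m(b)\xi(\lambda)$, so $\xi(\lambda)=0$ for every branch point $\lambda$. As the branch points are local coordinates on $S$, the vector $\xi$ is a first order deformation of $f_b$ with the cover held fixed. Such a deformation is determined by the section $\partial_\xi f\in H^0(f_b^*\cT_{\PP^1})$, whence $\xi=0$.
\end{proof}

We turn to the construction of pencils, assuming $d\geq 3$. Let $\pi:F\to E$ be an isogeny whose kernel is cyclic of order $k$, generated by $\tau$. Let $A\subset F$ consist of $d$ points with distinct images in $E$. For a rational function $v$ on $F$ we set
\[ v_j(x):=v(x+j\tau),\qquad A_j:=\{x\in F\;|\;x+j\tau\in A\}. \]
The sets $A=A_0,A_1,\ldots,A_{k-1}$ are disjoint. We also view them as divisors, and we write $L(D)$ for the space of rational functions with poles bounded by a divisor $D$. A {\it double pair} of $h\in L(A)$ is a set $\{p,q\}$ of two distinct points of $F$ with $\pi(p)=\pi(q)$ and $h(p)=h(q)$.

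\begin{lemma}\label{lemma:general}
A general $h\in L(A)$ has the following properties:
\begin{itemize}
\item[(a)] its polar divisor is $A$ and it is injective on $A_1\cup\cdots\cup A_{k-1}$; in particular, all double pairs lie in $U:=F\setminus\pi^{-1}(\pi(A))$;
\item[(b)] the zeros of $h-h_j$ are simple for $0<j<k$;
\item[(c)] distinct double pairs are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Since $d\geq 3$, the divisor $A$ is very ample. In particular, $h(p)=h(q)$ is a nontrivial linear condition on $h$ for any two distinct points $p,q\notin A$. This gives (a). It also shows that the functions $h-h_j$, for $h\in L(A)$, form a linear system without base points on $U$, so (b) follows from Bertini's theorem.

For (c), let $x\in U$ and $0<i<j<k$. By Riemann-Roch, the equations $h(x)=h_i(x)=h_j(x)$ impose two independent conditions on $h$, unless the three points $x,x+i\tau,x+j\tau$ form a divisor linearly equivalent to $A$. The latter happens for only finitely many $x$, and then the equations still impose one condition. Hence a general $h$ satisfies them at no point $x$.
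\end{proof}

We fix such an $h$. The next lemma is the heart of the proof.

\begin{lemma}\label{lemma:key}
Let $V\subset L(2A)$ be the subspace of functions $v$ with $v(p)=v(q)$ for all double pairs $\{p,q\}$ of $h$. Then $\dim V\leq 3$ if $k\geq 3$, and $\dim V\leq d$ if $k=2$.
\end{lemma}

\begin{proof}
For $v\in V$ consider the divided difference
\[ \beta:=\frac{v-v_1}{h-h_1}. \]
The zeros of the denominator are simple by (b), and the numerator vanishes at them. Hence $\beta\in L(A+A_1)$. If $\beta=0$, then $v=v_1$ has its poles in $A\cap A_1=\emptyset$, so $v$ is constant.

Assume $k\geq 3$, and form the second divided difference
\[ \gamma:=\frac{\beta-\beta_1}{h-h_2}
=\frac{v}{(h-h_1)(h-h_2)}+\frac{v_1}{(h_1-h)(h_1-h_2)}+\frac{v_2}{(h_2-h)(h_2-h_1)}. \]
By (a), each of the three summands is regular along $A\cup A_1\cup A_2$. Elsewhere $\beta$ and $\beta_1$ are regular, so a pole of $\gamma$ can only occur at a zero $x$ of $h-h_2$. At such a point $v(x)=v_2(x)$, and $h_1(x)\neq h(x)=h_2(x)$ by (c), whence $\beta(x)=\beta_1(x)$. As the zero is simple, $\gamma$ is regular at $x$. Thus $\gamma$ is a constant, depending linearly on $v$.

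If $\gamma=0$, then $\beta$ is invariant under translation by $\tau$. Its poles lie in $A\cup A_1$, which contains no full fiber of $\pi$, so $\beta$ is constant. If this constant vanishes too, then $v$ is constant. Therefore $\dim V\leq 3$.

Assume now $k=2$. Then $\beta$ and $\alpha:=v-\beta h=v_1-\beta h_1$ are invariant under $\tau$, so they are functions on $E$, regular outside $\pi(A)$, and $\beta\in L(\pi(A))$. Let $\omega\neq 0$ be a holomorphic $1$-form on $E$. Since $v_1$ and $h_1$ are regular along $A$, the residue theorem for $\alpha\omega$ gives
\[ \sum_{a\in A}h_1(a)\Res_{\pi(a)}(\beta\omega)=0. \]
The numbers $h_1(a)$ are distinct by (a), whereas the residues of an arbitrary element of $L(\pi(A))\,\omega$ are only constrained to have sum zero. So $\beta$ lies in a fixed hyperplane of the $d$-dimensional space $L(\pi(A))$. As the kernel of $v\mapsto\beta$ consists of the constants, $\dim V\leq d$.
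\end{proof}

We now glue $g-1$ double pairs and smooth the resulting nodes.

\begin{prop}\label{prop:exist}
Let $d\geq 3$. Assume that $g-1\leq 2d-3$ if $k\geq 3$, and that $g-1\leq d$ if $k=2$. Then $M\to S$ is dominant.
\end{prop}

\begin{proof}
Since $\dim L(2A)=2d$, Lemma \ref{lemma:key} shows that the functionals $v\mapsto v(p)-v(q)$ on $L(2A)$ attached to the double pairs span a space of dimension at least $g-1$. The nonconstant function $h-h_1$ has a zero $p_1$. Setting $q_1:=p_1+\tau$, we get a double pair whose functional is nonzero, as $2A$ is very ample. Complete it to a collection of double pairs $\{p_i,q_i\}$, $1\leq i\leq g-1$, with linearly independent functionals.

These pairs are disjoint by Lemma \ref{lemma:general}(c). Identifying $p_i$ with $q_i$ for each $i$, we obtain an irreducible nodal curve $C_0$ of arithmetic genus $g$. The maps $\pi$ and $h$ descend to $\varphi_0:C_0\to E$ and $f_0:C_0\to\PP^1$, and $f_0^*\cT_{\PP^1}\simeq\cO_{C_0}(2A)$. The normalization sequence yields the exact sequence
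\[ L(2A)\longrightarrow\CC^{g-1}\longrightarrow H^1(\cO_{C_0}(2A))\longrightarrow H^1(\cO_F(2A))=0. \]
The first map is given by our independent functionals, so it is surjective and
\begin{equation}\label{eq:van}
H^1(f_0^*\cT_{\PP^1})=0.
\end{equation}

Over a small disc in $E$ with coordinate $z$ centered at $\pi(p_i)$, the two sheets of $C_0$ through the $i$th node form the curve $w^2=z^2$. Replace it with
\[ w^2=(z-s_{2i-1})(z-s_{2i}), \]
where $s=(s_1,\ldots,s_{2g-2})$ varies in a small polydisc around $0$. Near the boundary of the disc the new curve still consists of two sheets, namely $w=\pm z\sqrt{(1-s_{2i-1}/z)(1-s_{2i}/z)}$, and we attach these to the rest of $C_0$ in place of $w=\pm z$. Doing this at every node gives a family of stable curves $C_s$ of genus $g$ with degree $k$ maps $\varphi_s:C_s\to E$.

Suppose that the $s_j$ define $2g-2$ distinct points of $E$. Then $C_s$ is smooth and $\varphi_s$ is simply branched at these points. Outside the discs $\varphi_s$ coincides with $\pi$, so its monodromy group contains the $k$-cycle $x\mapsto x+\tau$. A loop around $s_1$ gives a transposition of two consecutive elements of this cycle, because $q_1=p_1+\tau$. The monodromy group is thus the full symmetric group, and $\varphi_s$ is primitive. Since the branch points vary freely, these covers fill a nonempty subset of $\cH$ that is open in the classical topology, however small the polydisc is.

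By \eqref{eq:van} and (B), the map $f_0$ deforms to degree $d$ maps $f_s:C_s\to\PP^1$ for all small $s$. As $h\neq h_1$, the map $f_0$ separates two points of a general fiber of $\varphi_0$. By continuity $f_s$ separates two points of a fiber of $\varphi_s$, so it does not factor through $\varphi_s$. Since $\cH$ is irreducible, the image of $S$ is dense in it. Hence the image of $M\to S$ contains a nonempty classical open set, and is therefore Zariski dense.
\end{proof}

It remains to put the two propositions together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:dim}, a general fiber of $M\to S$ is either empty or of dimension at most
\[ (2d+g-1)-(2g-2)=\rho(g,1,d)+\dim\Aut\PP^1. \]
So every component of $G^1_d(C)^{nc}$ has dimension at most $\rho(g,1,d)$. Being the closure of an open set, $G^1_d(C)^{nc}$ is a union of components of $G^1_d(C)$, and (A) gives equality. This proves (ii), as well as the necessity of $\rho(g,1,d)\geq 0$ in (i).

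The necessity of $d\geq g-1$ for $k=2$ is a case of the Castelnuovo-Severi inequality, and can be seen as follows. Let $\iota$ be the covering involution and let $f$ be a degree $d$ map not factoring through $\varphi$. After composing with an automorphism of $\PP^1$, we may assume that $f$ is finite at the $2g-2$ fixed points of $\iota$. The nonzero function $f-f\circ\iota$ vanishes at these points and has at most $2d$ poles counted with multiplicity, so $2g-2\leq 2d$.

Conversely, assume the numerical conditions in (i), and recall that $\rho(g,1,d)\geq 0$ means $g-1\leq 2d-3$. If $d\geq 3$, then $M\to S$ is dominant by Proposition \ref{prop:exist}, so its general fiber is nonempty, and thus $G^1_d(C)^{nc}\neq\emptyset$. Otherwise $d=g=2$, and we take the canonical pencil of $C$. It is base point free, and it is not composed with $\varphi$ because its degree is less than $2k$.
\end{proof}

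\end{document}
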